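\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Car}{\mathbf{C}_{\Lambda}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cartan determinants and the spectral gap of the bar complex}
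\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan determinant, magnitude, bar complex, Galois covering, monoid grading, regularised determinant}
\subjclass[2020]{16E10, 16E40, 16G20, 16W50}

\begin{document}

\begin{abstract}
The Cartan determinant conjecture predicts that a finite-dimensional algebra of finite global dimension has Cartan determinant $1$. We prove it in characteristic zero for every bound path algebra whose relations connect each path to only finitely many other paths. The relations need not be homogeneous for any positive weights. This covers all algebras with a triangular interval-finite Galois covering, whatever the group, and all algebras whose non-monomial relations do not overlap. The proof rests on a criterion which involves no grading: a complex algebra has Cartan determinant $1$ as soon as the least eigenvalues of the Laplacians of its bar complex are unbounded. To obtain it, we deform the Cartan determinant to an entire function which is positive for large arguments and whose positive zeros have even order.
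\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{magnitude} $\chi(\Lambda)$ of a bound path algebra $\Lambda$ of finite global dimension is the sum of the entries of the inverse of its Cartan matrix $\Car$ \cite{CKL16}. B{\o}rve--Horiatakis--Kalck \cite{BHK26} used it to attach an invariant to a representation-finite module category, and Enomoto has since proved the lower bound that they conjectured \cite{Eno26b}. Their account also recalls a much older problem. Eilenberg showed that $\det\Car=\pm1$ \cite{Eil54}, and the \textit{Cartan determinant conjecture} asserts that the sign is always positive. If $\mathbf{1}$ is the column vector of ones, then $\det(\Car+\mathbf{1}\mathbf{1}^T)=(1+\chi(\Lambda))\det\Car$. This sign is therefore all that separates $1+\chi(\Lambda)$ from a determinant of non-negative integers.

The conjecture is known in global dimension two \cite{Zac83}, for left serial rings \cite{BFVZ85}, for quasi-hereditary rings \cite{BF89}, and in radical cube zero \cite{FZ86}. We refer to \cite{LSZ26} for a recent account. A principal tool is Wilson's argument for positively graded algebras \cite{Wil83}: the graded Cartan determinant is a unit of $\Z[q]$ with constant term $1$. The recent proofs for representation-finite algebras also pass through a positive grading \cite{Eno26a,CG26}. The work closest to ours is that of Saor\'in \cite{Sao98}. He extended Wilson's argument to suitable gradings by aperiodic commutative monoids, and observed that a graded Cartan matrix exists for non-commutative monoids too. In that case, however, there is no graded determinant to work with.

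In this text we develop a substitute for the graded determinant which is available for every complex algebra. To state our main result, let $\Lambda=kQ/I$, and fix a finite set of relations generating $I$. Let $\sim$ be the smallest equivalence relation on paths which is compatible with concatenation and identifies any two paths occurring in the same relation.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\Lambda$ be a bound path algebra of finite global dimension over a field of characteristic zero. If every equivalence class of $\sim$ is finite, then $\det\Car=1$.
\end{theorem*}

There is no restriction on the representation type, the Loewy length or the monomial relations. Equivalent paths may have different lengths, and the hypothesis can hold when no positive weights make the relations homogeneous (see Example~\ref{ex:noweights}).

\begin{theorem*}[Corollaries~\ref{cor:covering} and~\ref{cor:overlap}]
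Let $\Lambda$ be a bound path algebra of finite global dimension over a field of characteristic zero. Then $\det\Car=1$ in each of the following cases.
\begin{enumerate}
\item The bound quiver of $\Lambda$ has a triangular interval-finite Galois covering, with an arbitrary group.
\item The paths occurring in the non-monomial relations of $\Lambda$ do not overlap.
\end{enumerate}
\end{theorem*}

These results come from a general criterion. For a complex algebra, declare a basis of the radical to be orthonormal, and let $\lambda_L$ be the least eigenvalue of the Laplacian of the reduced bar complex in degree $L$ (see Definition~\ref{def:laplacian}).

\begin{theorem*}[Theorem~\ref{thm:criterion}]
Let $\Lambda$ be a bound path $\C$-algebra. If the sequence $(\lambda_L)_L$ is unbounded, then $\det\Car=1$.
\end{theorem*}

We do not settle the conjecture in general. In positive characteristic we only treat primes that are large relative to the algebra (Corollary~\ref{cor:largep}). For an arbitrary complex algebra of finite global dimension, we obtain $\liminf\lambda_L>0$ (Remark~\ref{rem:ungraded}), which is weaker than the criterion requires. A positive answer to the following question would prove the conjecture for all bound path algebras in characteristic zero. We do not know the answer.

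\begin{question*}
Does every bound path $\C$-algebra of finite global dimension have an adapted basis for which $(\lambda_L)_L$ is unbounded?
\end{question*}

The criterion is proved by means of entire functions $D_j$, for $j\in\Z$. They are built from the heat operator on closed words, composed with a rotation by $j$ letters. The function $D_0$ is real on the real axis and positive for large arguments, and $D_0(0)$ has the sign of $\det\Car$. We show that an alternating product of $D_{-m},\dots,D_m$ has neither zeros nor poles on the positive real axis. As $D_j$ and $D_{-j}$ are complex conjugates, $D_0$ cannot change sign there.

Several ideas come from elsewhere. Igusa related graded Cartan determinants to closed words and cyclic homology \cite{Igu92}. The bar Laplacian is a spin chain with a length-changing supersymmetry, of the kind studied by Yang--Fendley \cite{YF04}. The use of transfer operators for one-dimensional quantum chains goes back to Araki \cite{Ara69}. Controlling the variation of a zeta function through a differential is familiar from work on Fried's conjecture \cite{DGRS20}.

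\textbf{Structure of the paper.}
Section~\ref{sec:laplacian} describes the bar Laplacian in local terms. We construct the functions $D_j$ in Section~\ref{sec:determinants} and prove the criterion in Section~\ref{sec:criterion}. In Section~\ref{sec:gradings} we verify it for a class of gradings by monoids, and Section~\ref{sec:applications} contains the applications.

\textbf{Notation and conventions.}
A \textit{bound path algebra} is $\Lambda=kQ/I$, where $Q$ is a finite quiver and $I$ is an admissible ideal. We write $J$ for its radical and $S$ for the span of the trivial paths $e_1,\dots,e_n$. Thus $\Car=(\dim e_s\Lambda e_{s'})_{s,s'}$, up to transposition. Unadorned tensor products are taken over $S$. Inner products are conjugate-linear in the first variable. In Sections~\ref{sec:laplacian}--\ref{sec:criterion}, the field is $\C$.

\section{The bar Laplacian}\label{sec:laplacian}

\subsection{Words}

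A basis of $J$ is \textit{adapted} if each of its elements lies in some $e_sJe_{s'}$. We fix one and call its elements \textit{letters}. For $L\geq1$, let $B_L=J^{\otimes L}$. The non-zero tensor products of letters, called \textit{words}, form a basis of $B_L$, which we declare to be orthonormal.

Let $\mu\colon B_2\to B_1$ be the multiplication. If $f$ is an $S$-bimodule map between tensor powers of $J$, then $f_i$ denotes $f$ applied to consecutive letters, starting with the $i$th. The \textit{reduced bar complex} has differential
\[
b=\sum_{i=1}^{L-1}(-1)^{i-1}\mu_i\colon B_L\longrightarrow B_{L-1},
\]
with $b=0$ on $B_1$. Its homology in degree $L$ is $\Tor_L^\Lambda(S,S)$.

\begin{definition}\label{def:laplacian}
The \textit{bar Laplacian} is $\Delta_L=bb^*+b^*b\in\End(B_L)$. Its least eigenvalue is denoted by $\lambda_L$, with $\lambda_L=\infty$ if $B_L=0$.
\end{definition}

If some $B_L$ vanishes, then $\Car$ is unipotent and has determinant $1$. Until the end of Section~\ref{sec:criterion}, we therefore assume that all $B_L$ are non-zero. Put
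\[
p=\mu\mu^*\in\End(B_1),\qquad x=(1\otimes\mu)(\mu^*\otimes1)\in\End(B_2),\qquad \nu=\mu^*\mu-x-x^*\in\End(B_2).
\]

\begin{lemma}\label{lem:local}
We have $\Delta_L=\sum_{i=1}^Lp_i+\sum_{i=1}^{L-1}\nu_i$. Moreover, $p\mu=\mu\Delta_2$, and the two maps
\[
\nu(\mu\otimes1)-(\mu\otimes1)(1\otimes\nu)\qquad\text{and}\qquad\nu(1\otimes\mu)-(1\otimes\mu)(\nu\otimes1)
\]
from $B_3$ to $B_2$ are equal. We denote this map by $y$.
\end{lemma}
\begin{proof}
Expand $b^*b=\sum(-1)^{i+j}\mu_j^*\mu_i$ and $bb^*=\sum(-1)^{i+j}\mu_i\mu_j^*$. We have $\mu_j^*\mu_i=\mu_{i+1}\mu_j^*$ for $j<i$, and $\mu_j^*\mu_i=\mu_i\mu_{j+1}^*$ for $j>i$. Hence the terms of the first sum with $i\neq j$ cancel the terms of the second with $|i-j|\geq2$. What remains is the stated formula.

Since $b^2=0$, the Laplacian commutes with $b$. On $B_2$, this says that $p\mu=\mu\Delta_2$. It follows that the two displayed maps are $\Delta_2\mu_1-\mu_1\Delta_3$ and $\Delta_2\mu_2-\mu_2\Delta_3$. They agree because $\Delta_2b=b\Delta_3$.
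\end{proof}

Extend $\nu$ by zero to $J\otimes_\C J$. As it is a map of $S$-bimodules, we may write
\begin{equation}\label{eq:kappa}
\nu=\sum_aX_a\otimes_\C Y_a,\qquad\text{and we put}\qquad\kappa=\sum_a\|X_a\|\,\|Y_a\|,
\end{equation}
where $X_a\in\End_\C(J)$ commutes with the left action of $S$, and $Y_a\in\End_\C(J)$ with the right action.

\subsection{Closed words}

Let $W_L=\bigoplus_se_sB_Le_s$ be the span of the \textit{closed} words. Define unitary operators on $W_L$ by
\[
r(a_1\otimes\dots\otimes a_L)=a_L\otimes a_1\otimes\dots\otimes a_{L-1},\qquad t=(-1)^{L-1}r.
\]
Then $t^L=1$. For $L\geq2$, reading positions modulo $L$, put
\[
H_L=\sum_{i\in\Z/L}(p_i+\nu_i)\in\End(W_L).
\]
This operator is self-adjoint and commutes with $t$. We omit the index $L$ when it is clear from the context.

\begin{lemma}\label{lem:linear}
If $\lambda_w>\kappa$ for some $w$, then there are $\varepsilon,c>0$ such that $\Delta_L\geq\varepsilon L-c$ and $H_L\geq\varepsilon L-c$ for all $L\geq2$.
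\end{lemma}
\begin{proof}
Divide the $L$ positions into $m=\lfloor L/w\rfloor$ blocks of length $w$ and at most one shorter block. By Lemma~\ref{lem:local}, either operator is the sum of the Laplacians of the blocks and at most $m+1$ copies of $\nu$. It is thus bounded below by $m\lambda_w-(m+1)\kappa$.
\end{proof}

For $i\in\Z$, define maps $W_L\to W_{L-1}$ by
\[
\delta_i=t^i\mu_1t^{-i},\qquad\gamma_i=-t^{i-1}y_1t^{1-i}.
\]
Conjugation by $r$ moves an operator one position to the right, and conjugation by $t$ adds a sign for maps which lower the length by one. So $\delta_i=(-1)^i\mu_{i+1}$ for $0\leq i\leq L-2$, and $\gamma_i=(-1)^iy_i$ for $1\leq i\leq L-2$.

\begin{lemma}\label{lem:relations}
Let $L\geq4$. The following identities hold on $W_L$.
\begin{enumerate}
\item\label{rel:helix} $\delta_{i+L}=t\delta_i$ and $\gamma_{i+L}=t\gamma_i$ for all $i\in\Z$.
\item\label{rel:current} $H\delta_i-\delta_iH=\gamma_i-\gamma_{i+1}$ for all $i\in\Z$.
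\item\label{rel:far} $\delta_i\delta_0^*=-\delta_0^*\delta_{i-1}$ for $2\leq i\leq L-1$.
\item\label{rel:near} $\delta_0\delta_0^*=p_1$, $\delta_1\delta_0^*=-x_1$, $\delta_{-1}\delta_0^*=-t^{-1}x_1^*t$, and $\delta_0^*\delta_0=\mu_1^*\mu_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{rel:helix}, note that $t^L$ is the identity on $W_L$ and equals $t$ on $W_{L-1}$.

For \eqref{rel:current}, consider $H\mu_2-\mu_2H$. The terms of $H$ which involve neither of the two multiplied letters commute with $\mu_2$. Those which involve no other letter contribute $p\mu-\mu\Delta_2=0$. By Lemma~\ref{lem:local}, the remaining ones contribute $y_1+y_2$. This is the case $i=1$, and the others follow by conjugating with $t$.

Finally, \eqref{rel:far} is the identity $\mu_{i+1}\mu_1^*=\mu_1^*\mu_i$. The identities in \eqref{rel:near} follow from the definitions, using $\delta_{-1}\delta_0^*=t^{-1}\delta_0\delta_1^*t$ for the third.
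\end{proof}

\section{Regularised determinants}\label{sec:determinants}

We recall the regularised determinant $\det_2$ (see \cite[Chapter~9]{Sim05}). The function $T\mapsto\det_2(1+T)$ is holomorphic on the space of Hilbert--Schmidt operators on a Hilbert space. For small $z$, it satisfies
\begin{equation}\label{eq:det2}
{\det}_2(1+zT)=\exp\Big(\sum_{L\geq2}\frac{(-1)^{L-1}}{L}z^L\Tr T^L\Big).
\end{equation}
By the identity theorem, \eqref{eq:det2} holds on the whole disc of convergence of the series. If $T$ has a square-integrable kernel and $L\geq2$, then $\Tr T^L$ is the integral of the cyclic product of $L$ copies of the kernel.

\begin{proposition}\label{prop:D}
There are entire functions $D_j$, for $j\in\Z$, with the following properties.
\begin{enumerate}
\item\label{D:conj} $D_{-j}(\beta)=\overline{D_j(\bar\beta)}$.
\item\label{D:zero} $D_0(0)$ is a positive real multiple of $\det\Car$.
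\item\label{D:series} If the power series $\sum_Lz^L\tr(t^je^{-\beta H_L})$ has radius of convergence greater than $1$, then
\[
D_j(\beta)=\exp\Big((-1)^{j+1}\sum_{L\geq2}\frac{(-1)^L}{L}\tr(t^je^{-\beta H_L})\Big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Extend $p\otimes1+\nu$ by zero from $B_2$ to $J\otimes_\C J$, and write it as a finite sum $\sum_{a\in\mathcal A}X'_a\otimes_\C Y'_a$. Let $\Omega$ be the set of tuples
\[
\omega=(s;\tau_1,\dots,\tau_N;a_1,\dots,a_N),\qquad N\geq0,\quad1\leq s\leq n,\quad0<\tau_1<\dots<\tau_N<1,\quad a_i\in\mathcal A.
\]
We give it the product of Lebesgue and counting measures. The part with a given $N$ has measure $n|\mathcal A|^N/N!$.

For $\omega,\omega'\in\Omega$ with no time in common, define $K_\beta(\omega,\omega')\in\End_\C(J)$ as follows. First project onto $e_sJe_{s'}$. Then apply the operators $Y'_{a_i}$ at the times $\tau_i$ and the operators $X'_{a'_i}$ at the times $\tau'_i$, in increasing order of time. Finally, multiply by $(-\beta)^{N'}$. The norm of the result is at most $|\beta|^{N'}c^{N+N'}$ for some constant $c$. Hence $\beta\mapsto K_\beta$ is an entire function with values in $L^2(\Omega^2,\End_\C(J))$.

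In the exponential series for $e^{-\beta H_L}$, write $1/N!$ as the volume of the simplex of $N$ ordered times. Expand each factor $H_L$ as a sum over pairs of adjacent positions and over $\mathcal A$, and group the times according to these pairs. This gives
\[
e^{-\beta H_L}=\int_{\Omega^{\Z/L}}\ \bigotimes_{i=1}^LK_\beta(\omega_{i-1},\omega_i),
\]
where the tensor product is over $\C$ and the left hand side is extended by zero on the orthogonal complement of $W_L$.

For $j\geq0$, we define a Hilbert--Schmidt operator $T_j(\beta)$ on $L^2(\Omega\times\{\text{letters}\}^j)$. The kernel of $T_0(\beta)$ is $\tr K_\beta(\omega,\omega')$. For $j\geq1$, the kernel at $(\omega,v_1,\dots,v_j)$ and $(\omega',v'_1,\dots,v'_j)$ is $\langle v'_j,K_\beta(\omega,\omega')v_1\rangle$ if $v'_i=v_{i+1}$ for all $i<j$, and zero otherwise. For $L\geq2$, we get
\begin{equation}\label{eq:traceformula}
\Tr T_j(\beta)^L=\int_{\Omega^{\Z/L}}\ \sum_{(v_i)_{i\in\Z/L}}\ \prod_i\langle v_{i+j},K_\beta(\omega_{i-1},\omega_i)v_i\rangle=\tr(r^je^{-\beta H_L}).
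\end{equation}

Put $D_j(\beta)=\det_2(1+(-1)^jT_j(\beta))$ for $j\geq0$, and define $D_j$ for $j<0$ by \eqref{D:conj}. Since $t$ is unitary and $H_L$ is self-adjoint, $\tr(t^{-j}e^{-\beta H_L})$ is the complex conjugate of $\tr(t^je^{-\bar\beta H_L})$. Together with \eqref{eq:det2} and \eqref{eq:traceformula}, this gives \eqref{D:series} for all $j$, and \eqref{D:conj} for $j=0$.

Lastly, let $\mathbf{J}=(\dim e_sJe_{s'})_{s,s'}$, so that $\Car=1+\mathbf{J}$. We have $\Tr T_0(0)^L=\dim W_L=\tr\mathbf{J}^L$. By \eqref{eq:det2}, the entire functions $\det_2(1+zT_0(0))$ and $e^{-z\tr\mathbf{J}}\det(1+z\mathbf{J})$ agree. Setting $z=1$ proves \eqref{D:zero}.
\end{proof}

\section{A positivity criterion}\label{sec:criterion}

\subsection{A telescoping identity}

Let $\beta\in\C$ and $U=e^{-\beta H}$, and put
\[
G_i=\beta\int_0^1e^{-\sigma\beta H}\gamma_i\,e^{-(1-\sigma)\beta H}\,d\sigma.
\]
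Differentiating $e^{-\sigma\beta H}\delta_ie^{-(1-\sigma)\beta H}$ and using Lemma~\ref{lem:relations}\eqref{rel:current}, we obtain
\begin{equation}\label{eq:duhamel}
\delta_iU=U\delta_i+G_i-G_{i+1}.
\end{equation}
For a map $X\colon W_{L+1}\to W_L$, write $[X]_j$ for the trace of $t^jX\delta_0^*$ on $W_L$. If $a'<a$, then $\sum_{i=a}^{a'}$ means $-\sum_{i=a'+1}^{a-1}$. We define three entire functions of $\beta$, the first for $L\geq2$ and the other two for $L\geq4$. All traces are taken on $W_L$.
\[
E_L(j)=\frac1L\tr(t^jUH),\qquad
F_L(j)=\sum_{i=0}^{L-2}\tr(t^jU\delta_0^*\delta_i),\qquad
\phi_L(j)=[G_{-j}]_j+\sum_{i=-j}^{-2}[U\delta_i]_j.
\]

\begin{lemma}\label{lem:ward}
For $L\geq4$ and $j\in\Z$, we have $E_L(j)=F_L(j)+F_{L+1}(j)+\phi_L(j+1)-\phi_L(j)$.
\end{lemma}
\begin{proof}
As $t$ commutes with $U$, we have $E_L(j)=\tr(t^jU(p_1+\nu_1))$. Parts \eqref{rel:far} and \eqref{rel:near} of Lemma~\ref{lem:relations} turn this into
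\[
E_L(j)=F_L(j)+\sum_{i=-1}^{L-1}[U\delta_i]_j.
\]
Next, we use the cyclicity of the trace, the identity $\delta_it^j=t^j\delta_{i-j}$, and \eqref{eq:duhamel}. They give
\[
F_{L+1}(j)=\sum_{i=-j}^{L-1-j}[\delta_iU]_j=\sum_{i=-j}^{L-1-j}[U\delta_i]_j+[G_{-j}]_j-[G_{L-j}]_j.
\]
Subtracting, we find that
\[
E_L(j)-F_L(j)-F_{L+1}(j)=[G_{L-j}]_j+\sum_{i=L-j}^{L-1}[U\delta_i]_j-\phi_L(j).
\]
By Lemma~\ref{lem:relations}\eqref{rel:helix}, we have $\delta_{i+L+1}=t\delta_i$ and $G_{i+L+1}=tG_i$ on $W_{L+1}$. So the first two terms on the right add up to $\phi_L(j+1)$.
\end{proof}

\subsection{Large rotations}

An operator of norm $1$ on $W_L$ can have a trace which is exponentially large in $L$. A rotation by the length of a block prevents this for tensor products of operators on blocks.

\begin{lemma}\label{lem:twisted}
Let $\ell\geq w\geq1$ and $m\geq1$, and put $L=\ell+mw$. Let $Z=Z_0\otimes_\C\dots\otimes_\C Z_m$, where $Z_0\in\End_\C(B_\ell)$ and $Z_1,\dots,Z_m\in\End_\C(B_w)$. For $j=\pm w$, we have
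\[
\Big|\sum_\alpha\langle r^{-j}\alpha,Z\alpha\rangle\Big|\leq(\dim J)^{\ell+w}\prod_{i=0}^m\|Z_i\|,
\]
where $\alpha$ runs through the closed words of length $L$.
\end{lemma}
\begin{proof}
Passing to adjoints, we may assume that $j=w$. Write $\alpha=\alpha_0\alpha_1\cdots\alpha_m$ according to the blocks. Write $\alpha_0=\alpha_{m+1}\alpha'_0$, where $\alpha_{m+1}$ has length $w$. Then
\[
\langle r^{-w}\alpha,Z\alpha\rangle=\langle\alpha'_0\alpha_1,Z_0\alpha_0\rangle\prod_{i=1}^m\langle\alpha_{i+1},Z_i\alpha_i\rangle.
\]
The condition that $\alpha$ be a closed word is that $\alpha_i\otimes\alpha_{i+1}\neq0$ for $0\leq i\leq m$.

Let $\widetilde Z_i$ be the sum over $s$ of the components $B_we_s\to e_sB_w$ of $Z_i$. These components have mutually orthogonal domains and mutually orthogonal codomains, so $\|\widetilde Z_i\|\leq\|Z_i\|$. For fixed $\alpha_0$ and $\alpha_1$, the sum of the product over $\alpha_2,\dots,\alpha_m$ is $\langle\alpha_{m+1},\widetilde Z_m\cdots\widetilde Z_1\alpha_1\rangle$. There are at most $(\dim J)^{\ell+w}$ choices of $\alpha_0$ and $\alpha_1$.
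\end{proof}

\begin{lemma}\label{lem:flux}
Let $w=|j|\geq2$, and suppose that $\lambda_w>\kappa$. Then $\sum_{L\geq4}(-1)^L\phi_L(j)$ converges locally uniformly on the open sector $\{\beta:\lambda_w\re\beta>\kappa|\beta|\}$, which contains the positive real axis.
\end{lemma}
\begin{proof}
For large $L$, write $L=\ell+mw$ with $2w+4\leq\ell<3w+4$. Conjugate each trace in $\phi_L(j)$ by $t^{w+2}$. The maps $\delta_0^*$, $\delta_i$ and $\gamma_{-j}$ occurring in it then act within the first $\ell$ or $\ell+1$ letters. It therefore suffices to bound, uniformly for $\sigma\in[0,1]$, a trace of the form
\begin{equation}\label{eq:twotime}
\tr\big(r^je^{-\sigma\beta H}R'e^{-(1-\sigma)\beta H}R\big).
\end{equation}
Here $R\colon B_\ell\to B_{\ell+1}$ and $R'\colon B_{\ell+1}\to B_\ell$ are $S$-bimodule maps applied to the first block, and their norms are bounded independently of $L$.

Embed $W_L$ in $B_\ell\otimes_\C B_w\otimes_\C\dots\otimes_\C B_w$, and embed $W_{L+1}$ likewise, with $B_{\ell+1}$ as the first factor. On these spaces, consider the sum $H^0$ of the Laplacians of the blocks, and the sum $H^1$ of the $m+1$ copies of $\nu$ joining adjacent blocks. The operator $H^0+H^1$ preserves the closed words and restricts to $H$ on them.

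Expand both exponentials in \eqref{eq:twotime} in powers of $H^1$, by iterating Duhamel's formula, and substitute \eqref{eq:kappa} for each copy of $\nu$. We obtain an absolutely convergent sum of integrals of operators $Z_0\otimes_\C\dots\otimes_\C Z_m$. For $i\geq1$, the factor $Z_i$ is a product of operators $X_a$ and $Y_a$ on the two end letters, and of exponentials $e^{-\tau\beta\Delta_w}$ whose parameters $\tau\geq0$ add up to $1$. The factor $Z_0$ has the same form, with $R$ and $R'$ inserted, and its exponentials have norm at most $1$.

In a term of order $N$, with indices $a_1,\dots,a_N$, we thus have
\[
\prod_i\|Z_i\|\leq\|R\|\,\|R'\|\,e^{-m\lambda_w\re\beta}\prod_{u=1}^N\|X_{a_u}\|\,\|Y_{a_u}\|.
\]
Sum over the indices and the $m+1$ junctions, and integrate over the times. The terms of order $N$ then contribute a factor $((m+1)\kappa|\beta|)^N/N!$ in place of the last product. By Lemma~\ref{lem:twisted}, the absolute value of \eqref{eq:twotime} is at most a constant times
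\[
e^{\kappa|\beta|}\exp\big(-m(\lambda_w\re\beta-\kappa|\beta|)\big).
\]
This decays geometrically in $L$, uniformly on compact subsets of the sector.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{thm:criterion}
Let $\Lambda$ be a bound path $\C$-algebra with an adapted basis. Suppose that $\lambda_w>\kappa$ for some $w$, as is the case when $(\lambda_L)_L$ is unbounded. Then $\Lambda$ has finite global dimension and $\det\Car=1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:linear}, we have $\lambda_L\to\infty$. In particular, the bar complex is exact in large degrees. So $\Lambda$ has finite global dimension, and $\det\Car=\pm1$ \cite{Eil54}. Choose $m\geq2$ such that $\lambda_m$ and $\lambda_{m+1}$ both exceed $\kappa$.

Let $\beta$ be real and large. By Lemma~\ref{lem:linear}, each of $\tr(t^jU)$, $E_L(j)$, $F_L(j)$ and $\phi_L(j)$ is bounded, for fixed $j$, by a constant times
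\[
(1+\beta)L(\dim J)^Le^{-\beta(\varepsilon L-c)}.
\]
Hence Proposition~\ref{prop:D}\eqref{D:series} applies, and its series may be differentiated term by term. It follows that $D_j(\beta)\neq0$, that $D_0(\beta)>0$, and, by Lemma~\ref{lem:ward}, that
\[
(-1)^j\frac{D_j'}{D_j}=\sum_{L\geq2}(-1)^LE_L(j)=E_2(j)-E_3(j)+F_4(j)+\sum_{L\geq4}(-1)^L\big(\phi_L(j+1)-\phi_L(j)\big).
\]
Summing over $|j|\leq m$, we obtain an entire function $\Psi$ such that
\begin{equation}\label{eq:sum}
\sum_{j=-m}^m(-1)^j\frac{D_j'}{D_j}=\Psi+\sum_{L\geq4}(-1)^L\big(\phi_L(m+1)-\phi_L(-m)\big)
\end{equation}
for all large real $\beta$.

The left hand side of \eqref{eq:sum} is meromorphic on $\C$. By Lemma~\ref{lem:flux}, the right hand side is holomorphic on a sector containing the positive real axis. By the identity theorem, the left hand side has no pole at any $\beta_0>0$. Its residue there is, by Proposition~\ref{prop:D}\eqref{D:conj},
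\[
0=\sum_{j=-m}^m(-1)^j\ord_{\beta_0}D_j=\ord_{\beta_0}D_0+2\sum_{j=1}^m(-1)^j\ord_{\beta_0}D_j.
\]
So every positive zero of $D_0$ has even order. As $D_0$ is real on the real axis and positive for large arguments, we conclude that $D_0(0)\geq0$. Proposition~\ref{prop:D}\eqref{D:zero} now gives $\det\Car=1$.
\end{proof}

\section{Gradings with bounded factorisation}\label{sec:gradings}

\begin{definition}\label{def:bf}
Let $\Lambda$ be a bound path $k$-algebra, and let $M$ be a monoid. An \textit{$M$-grading} of $\Lambda$ is a decomposition $\Lambda=\bigoplus_{g\in M}\Lambda_g$ such that $\Lambda_g\Lambda_{g'}\subseteq\Lambda_{gg'}$, $S\subseteq\Lambda_1$, and $J$ is a graded subspace. It has \textit{bounded factorisation} if each $g\in M$ occurs as a degree in only finitely many of the spaces $B_L$.
\end{definition}

The monoid need be neither commutative nor cancellative. The degree of a tensor is the ordered product of the degrees of its factors. For a graded algebra, we always choose the letters to be homogeneous.

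We first turn finite global dimension into a contraction of the bar complex which acts on a bounded number of letters. The construction is a graded form of a standard use of non-commutative differential forms (cf.\ \cite{CQ95}). Let $R_L=\Lambda\otimes B_L$, and denote again by $b\colon R_L\to R_{L-1}$ the alternating sum of the multiplications of adjacent factors, starting with a plus sign.

\begin{lemma}\label{lem:eta}
Let $\Lambda$ be $M$-graded, of global dimension at most $N$, where $N\geq1$. There is a degree-preserving map of $\Lambda$-$S$-bimodules $\eta\colon R_N\to R_{N+1}$ such that
\[
b\eta+\eta b=1\quad\text{on }R_L\text{ for all }L\geq N+1,
\]
where $\eta$ is applied to the first $N+1$ tensor factors.
\end{lemma}
\begin{proof}
Let $P_L=R_L\otimes\Lambda$ be the bar resolution of the bimodule $\Lambda$, with differential $\partial$, and put $\Omega=\partial P_{N+1}$. The projective dimension of the bimodule $\Lambda$ equals the global dimension of $\Lambda$ \cite[1.5]{Hap89}. Hence $X=P_N/\Omega$ is a projective bimodule.

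Choose homogeneous elements of the spaces $e_sXe_{s'}$ which lift a basis of $X/(JX+XJ)$. They define a projective cover of $X$, which is an isomorphism. Lifting them to homogeneous elements of $e_sP_Ne_{s'}$ therefore defines a degree-preserving bimodule section of $P_N\to X$. This gives a degree-preserving bimodule retraction $\pi\colon P_N\to\Omega$.

For $\omega\in R_{N+1}$, put $\iota(\omega)=\partial(\omega\otimes1)$. If $\omega=\omega'\otimes a$ with $a\in J$, then
\begin{equation}\label{eq:iota}
\iota(\omega)=b\omega\otimes1+(-1)^{N+1}\omega'\otimes a\in P_N.
\end{equation}
Thus $\iota$ is injective. Applying $\partial^2=0$ to $\omega\otimes a\otimes1$ shows that
\begin{equation}\label{eq:right}
\iota(\omega)a=(-1)^{N+1}\iota(b(\omega\otimes a))\qquad\text{for }\omega\in R_{N+1}\text{ and }a\in J.
\end{equation}
So the image of $\iota$ is a sub-bimodule, and it equals $\Omega$.

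Define $\eta(\omega')=\iota^{-1}\pi(\omega'\otimes1)$. Applying $\iota^{-1}\pi$ to \eqref{eq:iota} and using \eqref{eq:right}, we get $\omega=\eta b\omega+b(\eta(\omega')\otimes a)$. This is the claim for $L=N+1$. For larger $L$, the additional terms of $b$ multiply letters on which $\eta$ does not act. They cancel in pairs, since $\eta$ shifts their positions by one.
\end{proof}

A grading with bounded factorisation allows us to apply $\eta$ at many places of a long word, in a way which the differential respects.

\begin{proposition}\label{prop:gap}
Let $\Lambda$ be a bound path $\C$-algebra of finite global dimension which has a grading with bounded factorisation. Then $\lambda_L\to\infty$.
\end{proposition}
\begin{proof}
Let $N$ and $\eta$ be as in Lemma~\ref{lem:eta}. Since $\eta$ is left $\Lambda$-linear, it restricts to a map $B_{N+1}\to B_{N+2}$. Let $\rho$ be an upper bound for the norm of this restriction, with $\rho>0$.

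The \textit{type} of a word $v\in e_sB_Le_{s'}$ of degree $g$ is the triple $(s,g,s')$. Its \textit{height} $\operatorname{ht}(v)$ is the greatest length of a word of the same type, which is finite by assumption. The height of a word is at least its length, and appending a letter increases it strictly. Define $\theta_1=0$, and let $\theta_{m+1}$ be the greatest height of a word of length at most $\theta_m+N+2$. We may assume that all $B_L$ are non-zero.

Fix $K\geq1$, and consider words $v=a_1\otimes\dots\otimes a_L$ with $L\geq\theta_K+N+2$. For $m\leq K$, let $c_m(v)$ be the least $c$ such that $\operatorname{ht}(a_1\otimes\dots\otimes a_c)>\theta_m$. Then
\begin{equation}\label{eq:spacing}
c_m(v)\leq\theta_m+1\qquad\text{and}\qquad c_{m+1}(v)\geq c_m(v)+N+2.
\end{equation}
With $c=c_m(v)$, define
\[
h_m(v)=(-1)^{c-1}a_1\otimes\dots\otimes a_{c-1}\otimes\eta(a_c\otimes\dots\otimes a_{c+N})\otimes a_{c+N+1}\otimes\dots\otimes a_L.
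\]
The map $\eta$ replaces a segment by a combination of segments of the same type. By left linearity, the first letter of each of these occurs in the product of $a_c$ with a letter or a trivial path. Hence every word in $h_m(v)$ again has $c_m=c$. Words with different values of $c_m$ are orthogonal, so $\|h_m\|\leq\rho$.

We claim that $bh_m+h_mb=1$ for $L\geq\theta_K+N+3$. If $i<c$, then every word in $\mu_iv$ has $c_m=c-1$. It follows that $h_m\mu_iv=-\mu_ih_mv$, where the case $i=c-1$ uses the left linearity of $\eta$. If $i\geq c$, then every word in $\mu_iv$ has $c_m=c$. On the letters from position $c$ onwards, the part $\sum_{i\geq c}(-1)^{i-1}\mu_i$ of $b$ is $(-1)^{c-1}$ times the differential of $R_{L-c}$. The claim now follows from Lemma~\ref{lem:eta}.

Next, let $m<m'$. The adjoint $h_{m'}^*$ changes only the $N+2$ letters starting at position $c_{m'}$, and it preserves $c_{m'}$. Its effect depends on the preceding letters only through the type of the word that they form, and through the sign $(-1)^{c_{m'}-1}$. By \eqref{eq:spacing}, the operator $h_m$ acts within these preceding letters. It preserves their type and increases $c_{m'}$ by one. Therefore $h_mh_{m'}^*+h_{m'}^*h_m=0$. Taking adjoints gives the same identity for $m>m'$.

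Put $h=h_1+\dots+h_K$. On $B_L$, for $L\geq\theta_K+N+4$, we have shown that
\[
bh+hb=K\qquad\text{and}\qquad hh^*+h^*h=\sum_m(h_mh_m^*+h_m^*h_m)\leq2K\rho^2.
\]
For a unit vector $\xi\in B_L$, the Cauchy--Schwarz inequality yields
\[
K=\langle b^*\xi,h\xi\rangle+\langle h^*\xi,b\xi\rangle\leq\langle\xi,\Delta_L\xi\rangle^{1/2}(2K\rho^2)^{1/2}.
\]
Thus $\lambda_L\geq K/(2\rho^2)$ for all large $L$. As $K$ was arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{rem:ungraded}
The operator $h_1$ always acts at the first letter, so it needs no grading. The case $K=1$ thus shows that $\liminf\lambda_L>0$ for every bound path $\C$-algebra of finite global dimension.
\end{remark}

\begin{theorem}\label{thm:graded}
Let $\Lambda$ be a bound path algebra of finite global dimension over a field of characteristic zero. If $\Lambda$ has a grading with bounded factorisation, then $\det\Car=1$.
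\end{theorem}
\begin{proof}
The structure constants in a homogeneous adapted basis generate a finitely generated field, which embeds in $\C$. They therefore define a graded complex algebra with the same Cartan matrix, and its grading has bounded factorisation. Its bar complex has homology of the same dimensions, so its global dimension is finite. Now apply Proposition~\ref{prop:gap} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:largep}
For every $d$ there is a number $p_0$ with the following property. Theorem~\ref{thm:graded} holds over all fields of characteristic greater than $p_0$, for algebras whose dimension and global dimension are at most $d$.
\end{corollary}
\begin{proof}
The \textit{pattern} of a homogeneous adapted basis consists of the two vertices attached to each letter, and the set of triples of letters $(a,a',a'')$ such that $a''$ occurs in $aa'$. There are finitely many patterns in dimension at most $d$, and each determines the Cartan matrix.

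Let $M_0$ be the monoid generated by the letters, subject to $aa'=a''$ for these triples. It grades every algebra with the given pattern, and whether this grading has bounded factorisation depends only on the pattern. It does so if the original $M$-grading does, since the degree map factors through a homomorphism $M_0\to M$.

The structure constants with a given pattern which define an associative algebra with $J^d=0$ and $\Tor^\Lambda_{d+1}(S,S)=0$ form a constructible subset of an affine space over $\Z$. Suppose that the pattern has bounded factorisation and Cartan determinant $-1$. By Theorem~\ref{thm:graded}, this subset has no point of characteristic zero. By Chevalley's theorem, it lies over finitely many primes.
\end{proof}

\section{Relations and Galois coverings}\label{sec:applications}

In this section, $k$ has characteristic zero and $\Lambda=kQ/I$ has finite global dimension. We fix a finite set of \textit{relations} generating $I$, each of which is a linear combination of parallel paths. The equivalence relation $\sim$ is the one defined in the introduction.

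\begin{theorem}\label{thm:main}
If every equivalence class of $\sim$ is finite, then $\det\Car=1$.
\end{theorem}
\begin{proof}
Let $M$ be the free monoid on the arrows of $Q$, modulo the congruence generated by identifying paths which occur in the same relation. As these paths are parallel and non-trivial, the congruence class of a non-trivial path is its class under $\sim$. The ideal $I$ is homogeneous, so $\Lambda$ is $M$-graded.

The space $B_L$ is spanned by tensor products of $L$ non-trivial paths. If $g$ occurs as a degree in $B_L$, then $g$ is therefore the class of a path of length at least $L$. Since this class is finite, the grading has bounded factorisation, and Theorem~\ref{thm:graded} applies.
\end{proof}

Recall that a Galois covering of $(Q,I)$ with group $G$ is given by an assignment of degrees in $G$ to the arrows for which $I$ is homogeneous. Its quiver $\widetilde Q$ has vertex set $Q_0\times G$, and the paths in $Q$ of degree $g$ correspond to the paths in $\widetilde Q$ between $Q_0\times\{1\}$ and $Q_0\times\{g\}$. The covering is \textit{triangular} if $\widetilde Q$ has no oriented cycles. It is \textit{interval-finite} if the paths between any two vertices of $\widetilde Q$ pass through only finitely many vertices.

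\begin{corollary}\label{cor:covering}
If $(Q,I)$ has a triangular interval-finite Galois covering, then $\det\Car=1$.
\end{corollary}
\begin{proof}
The assumptions imply that there are finitely many paths between any two vertices of $\widetilde Q$. So only finitely many paths in $Q$ have a given degree. Choose homogeneous relations. Then equivalent paths have the same degree, and Theorem~\ref{thm:main} applies.
\end{proof}

For $G=\Z$ and arrows of positive degree, this is the characteristic zero case of Wilson's theorem for bound path algebras. In general, we need no homomorphism $G\to\mathbb{R}$ which is positive on the oriented cycles of $Q$.

Let $\mathcal O$ be the set of paths occurring in relations with at least two terms. We say that these paths \textit{do not overlap} if, in any path of $Q$, two different occurrences of elements of $\mathcal O$ occupy disjoint positions. This includes two occurrences of the same element.

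\begin{corollary}\label{cor:overlap}
If the paths in $\mathcal O$ do not overlap, then $\det\Car=1$.
\end{corollary}
\begin{proof}
Write a path as $z_0u_1z_1\cdots u_mz_m$, where the $u_i$ are all the occurrences of elements of $\mathcal O$ in it. Replace some $u_i$ by a parallel path $u\in\mathcal O$. Any other occurrence in the new path is disjoint from $u$, so it was present before. Hence every equivalent path has the form $z_0u'_1z_1\cdots u'_mz_m$ with $u'_i\in\mathcal O$. There are finitely many such paths, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:noweights}
Let $u$ and $v$ be oriented cycles at a common vertex, such that no arrow occurs twice in $uv$. Suppose that $I$ is generated by
\[
u^2v^2-u^2vuv^2
\]
together with an arbitrary set of paths. In both terms, $u^2$ occurs only at the beginning and $v^2$ only at the end, so the two paths do not overlap. By Corollary~\ref{cor:overlap}, every such algebra of finite global dimension has Cartan determinant $1$.

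Any grading by a group for which this relation is homogeneous gives $vu$ the trivial degree. So no positive weights on the arrows make the relation homogeneous, and no triangular covering arises from this presentation. The monoid used in the proof of Theorem~\ref{thm:main} is not cancellative here.
\end{example}

\end{document}
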